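\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gtop}{g_4^{\mathrm{top}}}
\newcommand{\gst}{g_{\mathrm{st}}}

\begin{document}

\title{Approximating the 4-genus of a knot in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a polynomial-time algorithm that computes the smooth 4-genus of any knot from a diagram with $c$ crossings, up to an additive error of $o(c)$. We do the same for the topological 4-genus. No algorithm is known that computes either invariant exactly. The exponent of $c$ in the error is optimal unless $\mathrm{P}=\mathrm{NP}$, and an error of $c/(\log c)^5$ would contradict the exponential time hypothesis. We also show that the 4-genus of every knot is within $o(c)$ of its stable 4-genus.
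\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The genus of a knot can be computed from a diagram. For its four-dimensional counterpart no such method is known, and it is open even whether an algorithm can recognize slice knots; see \cite{Man}. This paper addresses the approximate form of the problem: how accurately can the 4-genus of an arbitrary knot be computed, and how quickly?

One line of work searches for surfaces and for obstructions, and succeeds when the two bounds happen to meet \cite{LM,DHJM}. It has settled a great many small knots, but it carries no guarantee for a general diagram. A second line of work gives lower bounds on complexity. De Mesmay, Rieck, Sedgwick, and Tancer \cite{dMRST} show that the 4-ball Euler characteristic of a link is NP-hard to compute, and they point out that it is not known to be computable.

As far as we know, the best error previously guaranteed by any algorithm, whatever its running time, was linear in the number of crossings. We show that sublinear error is possible, and that polynomial time is enough for it.

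\subsection{The 4-genus and the stable 4-genus}
The \emph{smooth 4-genus} $g_4(K)$ is the least genus of a smooth, connected, oriented surface in $B^4$ bounded by $K$. The \emph{topological 4-genus} $\gtop(K)$ is defined in the same way with locally flat surfaces. Throughout the paper $g$ stands for either of these invariants. We write $NK$ for the connected sum of $N$ copies of $K$, and $-K$ for the reverse of the mirror image. Livingston \cite{Liv} introduced the \emph{stable 4-genus}
\[
\gst(K)=\lim_{N\to\infty}\frac{g(NK)}{N}.
\]
The limit exists and is at most $g(K)$, because $g$ is subadditive. Like $g$, it has a smooth and a topological version.

We use two elementary inequalities repeatedly. If $K$ has a diagram with $c$ crossings, then Seifert's algorithm gives
\begin{equation}
\label{eq:crossing}
g(K)\le \frac c2.
\end{equation}
If there is a smooth cobordism of genus at most $e$ between $K$ and $J$, then
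\begin{equation}
\label{eq:cobordism}
|g(K)-g(J)|\le e\qquad\text{and}\qquad |\gst(K)-\gst(J)|\le e.
\end{equation}

Baader, Kjuchukova, Lewark, Misev, and Ray \cite{BKLMR} use saddle moves to cut a 2-bridge knot into short connected summands, and they cancel the summands in mirror pairs to bound the average 4-genus. Cohen, Lowrance, Madras, and Raanes \cite{CLMR} make this quantitative by recording the summands as a lattice point, with one coordinate for each mirror pair of types. We use both devices. The cuts in a general diagram come from the planar separator theorem of Lipton and Tarjan \cite{LT}. The principle that a large planar graph is nearly determined by the numbers of its small pieces is familiar from property testing \cite{NS}.

Mirror pairs are not enough for our purposes, since the summands of a given knot may cancel in ways that nobody knows how to describe. We show that all of this cancellation, up to a small error, already takes place in a subsum of bounded size.

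\subsection{Results and Organization}
Knots are given by oriented diagrams, and logarithms have base 2. The main result is the following.

\begin{theorem}
\label{thm:algorithm}
Let $g$ be $g_4$ or $\gtop$. There are a polynomial-time algorithm and a function $\delta$ with $\lim_{c\to\infty}\delta(c)/c=0$ having the following property. Given a diagram $D$ with $c$ crossings of a knot $K$, the algorithm returns an integer $G(D)$ such that
\[
g(K)\le G(D)\le g(K)+\delta(c).
\]
\end{theorem}

The algorithm is explicit, has no accuracy parameter, and computes no lower bounds. Its accuracy comes from a comparison with the stable 4-genus, which is of independent interest.

\begin{theorem}
\label{thm:stable}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every knot $K$ with a diagram of $c$ crossings satisfies
\[
\gst(K)\le g(K)\le \gst(K)+\varepsilon c+C_\varepsilon.
\]
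\end{theorem}

Miller \cite{Mil} shows that knots of concordance order two can have arbitrarily large 4-genus. Since a knot of finite order has $\gst=0$, Theorem \ref{thm:stable} limits how fast this can happen.

\begin{corollary}
\label{cor:torsion}
The largest 4-genus of a knot with finite concordance order and at most $c$ crossings is $o(c)$.
\end{corollary}

Our last theorem shows that there is little room to improve Theorem \ref{thm:algorithm}. The \emph{exponential time hypothesis} states that 3-SAT with $m$ variables cannot be solved in time $2^{o(m)}$.

\begin{theorem}
\label{thm:sharp}
Let $g$ be $g_4$ or $\gtop$. Suppose that a polynomial-time algorithm computes $g$ with additive error at most $\eta(c)$ on all knot diagrams with a sufficiently large number $c$ of crossings.
\begin{enumerate}
\item If $\eta(c)=c^{1-\varepsilon}$ for some $0<\varepsilon<1$, then $\mathrm{P}=\mathrm{NP}$.
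\item If $\eta(c)=c/(\log c)^5$, then the exponential time hypothesis is false.
\end{enumerate}
\end{theorem}

Under that hypothesis, Theorems \ref{thm:algorithm} and \ref{thm:sharp} determine the additive error attainable in polynomial time up to a polylogarithmic factor. They do not decide whether the 4-genus can be computed exactly, and our proof gives no explicit rate at which $\delta(c)/c$ tends to zero. We do obtain explicit rates for the Rasmussen and Ozsv\'ath--Szab\'o invariants in Corollary \ref{cor:homs}.

Section \ref{sec:background} states the results we need from the literature. Section \ref{sec:cutting} cuts an arbitrary diagram into small connected summands, and Section \ref{sec:stable} uses this to prove Theorem \ref{thm:stable}. Section \ref{sec:algorithm} describes the algorithm and proves Theorem \ref{thm:algorithm}, with the technical lemmas postponed to Subsection \ref{subsec:technical}. Section \ref{sec:sharp} associates a knot to each graph, estimates the 4-genus of its multiples, and deduces Theorem \ref{thm:sharp}.

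\section{Background}
\label{sec:background}

In this section, we record one theorem on planar graphs, two on topological 4-manifolds, and two on Casson--Gordon invariants.

\begin{theorem}[Lipton--Tarjan \cite{LT}]
\label{thm:separator}
There is a constant $A_0$ with the following property. Given a planar graph with $c$ vertices and an integer $1\le s\le c$, one can find in polynomial time a set of at most $A_0c/\sqrt s$ vertices whose removal leaves components with at most $s$ vertices each.
\end{theorem}

The next two theorems are needed only for the topological case of Theorem \ref{thm:algorithm}. We write $\operatorname{ks}$ for the Kirby--Siebenmann invariant. It vanishes on smooth 4-manifolds, and it is additive when two compact 4-manifolds are glued along codimension zero submanifolds of their boundaries; see \cite{FQ,FNOP}.

\begin{theorem}[{Freedman--Quinn \cite[Sections 8.6 and 9.3]{FQ}}]
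\label{thm:smoothing}
A locally flat, properly embedded surface in a 4-manifold has a normal bundle extending any given one along its boundary. If $W$ is a compact connected topological 4-manifold with $\operatorname{ks}(W)=0$, then $W\mathbin{\#}m(S^2\times S^2)$ is smoothable for some $m$.
\end{theorem}

\begin{theorem}[{Freedman--Quinn \cite[Chapter 6]{FQ}; see also \cite{Kru}}]
\label{thm:null}
Let $a_1,b_1,\dots,a_m,b_m$ be framed, generically immersed spheres in the interior of a compact, connected, oriented 4-manifold $W$. Suppose that their intersection numbers in $\Z[\pi_1W]$ are $\lambda(a_i,b_j)=\delta_{ij}$ and $\lambda(a_i,a_j)=\lambda(b_i,b_j)=0$, that their self-intersection numbers vanish, and that every loop in their union is null-homotopic in $W$. Then $W$ is topologically $s$-cobordant, relative to its boundary, to a manifold of the form $W_0\mathbin{\#}m(S^2\times S^2)$.
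\end{theorem}

Theorem \ref{thm:null} places no condition on the group $\pi_1W$.

The last two theorems are needed only in Section \ref{sec:sharp}. Let $\Sigma(K)$ be the double branched cover of $K$, let $\sigma(K)$ be its signature, and let $\sigma_K(\cdot)$ be its Levine--Tristram signature function. For a character $\chi\colon H_1(\Sigma(K))\to\Z/3$, let $\sigma(K,\chi)$ be the Casson--Gordon signature $\sigma_1\tau(K,\chi)$. Our conventions are those of \cite[Section 2]{Mil}.

\begin{theorem}[Gilmer \cite{Gil}]
\label{thm:gilmer}
Suppose that $\gtop(K)=\gamma$. Then $H_1(\Sigma(K))=H'\oplus H''$, where $H'$ is generated by $2\gamma$ elements and $H''$ has a subgroup $B$ with $|B|^2=|H''|$, such that every nontrivial character $\chi$ vanishing on $H'\oplus B$ satisfies
\[
|\sigma(K,\chi)+\sigma(K)|\le4\gamma.
\]
\end{theorem}

Let $\zeta$ be an unknot in the complement of a knot $R$. To \emph{infect} $R$ along $\zeta$ by a knot $J$ is to tie the strands passing through a disk bounded by $\zeta$ into an untwisted parallel copy of $J$.

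\begin{theorem}[Litherland \cite{Lit}]
\label{thm:litherland}
Casson--Gordon signatures are additive under connected sum. Suppose that $K$ is obtained from $R$ by infection along $\zeta$ by $J$, where $\zeta$ has linking number zero with $R$. Under the natural identification of $H_1(\Sigma(K))$ with $H_1(\Sigma(R))$,
\[
\sigma(K,\chi)=\sigma(R,\chi)+2\sigma_J\big(\omega^{\chi(\tilde\zeta)}\big),
\]
where $\omega=e^{2\pi i/3}$ and $\tilde\zeta$ is either lift of $\zeta$ to $\Sigma(R)$.
\end{theorem}

\section{Decomposing a diagram}
\label{sec:cutting}

In this section, we show that a cobordism of small genus joins any knot to a connected sum of small knots. For 2-bridge diagrams, decompositions of this kind appear in \cite[Lemma 2]{BKLMR} and \cite[Section 5]{CLMR}.

\begin{proposition}
\label{prop:cut}
There are a constant $A\ge1$ and a polynomial-time algorithm as follows. Given a diagram $D$ with $c\ge 1$ crossings of a knot $K$ and an integer $s\ge1$, the algorithm returns an integer $e\le Ac/\sqrt s$ and diagrams $D_1,\dots,D_t$ of knots $K_1,\dots,K_t$ such that:
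\begin{enumerate}
\item each $D_i$ has between $1$ and $s$ crossings, and together they have at most $c$ crossings;
\item there is a smooth cobordism of genus at most $e$ from $K$ to $K_1\#\cdots\#K_t$.
\end{enumerate}
An empty connected sum is the unknot.
\end{proposition}

\begin{proof}
If $s\ge c$, return $e=0$ and $D$ itself. Otherwise regard $D$ as a 4-valent graph in $S^2$, and apply Theorem \ref{thm:separator} to its underlying simple graph. Let $E$ be the set of edges of $D$ incident to the resulting vertices, and put $e=|E|\le4A_0c/\sqrt s$. Deleting the edges of $E$ leaves connected subgraphs that contain all the crossings and have at most $s$ crossings each.

Choose disjoint thin regular neighborhoods of these subgraphs. Their boundaries form a family of disjoint circles. The circles meet $D$ transversely in $2e$ points, one near each end of each edge of $E$. We now perform three rounds of oriented saddle moves.

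In the first round, we move the diagram off the circles. A closed oriented curve crosses a circle in $S^2$ equally often in the two directions. So if the diagram meets one of our circles, there are two consecutive intersection points at which it crosses in opposite directions. Perform a saddle move along the arc of the circle between them. This move respects orientations, creates no crossing, removes these two intersection points, and leaves the others alone.

After $e$ such moves, the diagram misses all the circles. Each of its connected components either lies in one of the neighborhoods or has no crossings, and so has at most $s$ crossings. The link it represents has $\ell\le e+1$ components.

In the second round, as long as some crossing involves two different components of the link, replace that crossing by its oriented smoothing. This is realized by one saddle move and an isotopy, and it merges the two components. Connected components of the diagram still have at most $s$ crossings. When the round ends, the components of the link have pairwise disjoint diagrams, so the link is their split union. Let $D_1,\dots,D_t$ be those of these diagrams that have a crossing. The others are unknots.

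In the third round, merge all the components by saddle moves to form their connected sum $K_1\#\cdots\#K_t$.

Each move in the last two rounds lowers the number of link components by one, so these rounds use $\ell-1\le e$ moves. The trace of all three rounds is a cobordism between knots with at most $2e$ saddles and no births or deaths. It is therefore connected and has genus at most $e$.

The circles are found by tracing the faces of the subgraphs, and each move is a local change to the diagram, so the construction takes polynomial time.
\end{proof}

For invariants that are additive and computable, the proposition gives an approximation algorithm at once.

\begin{corollary}
\label{cor:homs}
Let $\phi$ be an integer-valued homomorphism on the smooth concordance group with $|\phi|\le g_4$. Suppose that $\phi$ can be computed from a diagram with $c$ crossings in time $2^{O(c^k)}$, where $k$ is a positive integer. Then $\phi$ can be computed in polynomial time with additive error $O\big(c/(\log c)^{1/(2k)}\big)$.
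\end{corollary}

\begin{proof}
For $c\ge2$, apply Proposition \ref{prop:cut} with $s=\lfloor(\log c)^{1/k}\rfloor$ and return $\sum_i\phi(K_i)$. There are at most $c$ terms, each computed in time $2^{O(\log c)}$. The error is at most $e\le Ac/\sqrt s$.
\end{proof}

The corollary applies with $k=1$ to half of the Rasmussen invariant \cite{Ras}, which is computed by linear algebra in a complex of dimension $2^{O(c)}$. It applies with $k=2$ to the invariant $\tau$ \cite{OS}, which is computed from a grid diagram of size $O(c)$ \cite{MOS}.

\section{Stable 4-genus}
\label{sec:stable}

In this section, we prove Theorem \ref{thm:stable}. We begin by encoding the output of Proposition \ref{prop:cut} as a vector.

\begin{definition}
\label{def:tally}
Encode an oriented knot diagram by numbering its edges consecutively along the knot and listing the edges at each crossing. Let $\mathcal D_s$ be the finite set of codes of diagrams with between $1$ and $s$ crossings, and let $n=n(s)=|\mathcal D_s|$. Different codes may describe the same knot.

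For a vector $x$ of nonnegative integers indexed by $\mathcal D_s$, let $|x|$ be the sum of its entries. Let $K(x)$ be the connected sum in which each code occurs as many times as $x$ prescribes. We write $g(x)$ and $\gst(x)$ for $g(K(x))$ and $\gst(K(x))$.

The \emph{tally} of a diagram $D$ at scale $s$ is the vector $x$ that counts the codes of the diagrams $D_1,\dots,D_t$ in Proposition \ref{prop:cut}.
\end{definition}

The tally of a diagram with $c$ crossings satisfies $|x|\le c$. For all vectors $x$ and $r$ and all positive integers $q$, we have
\begin{equation}
\label{eq:scaling}
g(qx)\le q\,g(x),\qquad \gst(qx)=q\,\gst(x),
\end{equation}
and
\begin{equation}
\label{eq:remainder}
|g(x+r)-g(x)|\le\frac{s|r|}2,\qquad |\gst(x+r)-\gst(x)|\le\frac{s|r|}2.
\end{equation}
Indeed, $K(r)$ has a diagram with at most $s|r|$ crossings. By Inequality \eqref{eq:crossing} there is a smooth cobordism of genus at most $s|r|/2$ from $K(x+r)$ to $K(x)$, and Inequality \eqref{eq:cobordism} applies.

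\begin{example}
\label{ex:tally}
Suppose that $x$ counts $a$ right-handed trefoils, $b$ left-handed trefoils, and an even number of figure-eight knots. Every summand has 4-genus one, but $g(x)=\gst(x)=|a-b|$. So adding up the genera of the summands can give an error that is linear in $|x|$. On the other hand, if $x=qy$, then $q\,g(y)$ differs from $g(x)$ by at most $q$. This is small compared to $|x|$ as soon as $|y|$ is large.
\end{example}

The next lemma says that the convergence in the definition of $\gst$ is uniform on sums of small knots.

\begin{lemma}
\label{lem:uniform}
For every $s\ge1$ and $\varepsilon>0$ there is a constant $C=C(s,\varepsilon)$ such that every vector $y$ indexed by $\mathcal D_s$ satisfies
\[
g(y)\le\gst(y)+\varepsilon|y|+C.
\]
\end{lemma}

\begin{proof}
Choose a positive integer $k$ with $sn\le\varepsilon k/2$. There are finitely many vectors $z$ with $|z|\le k$, and $g(pz)/p$ tends to $\gst(z)$ for each of them. So there is one positive integer $p$ such that
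\begin{equation}
\label{eq:p}
g(pz)\le p\,\gst(z)+\frac{\varepsilon pk}2\qquad\text{whenever }|z|\le k.
\end{equation}

We may assume that $y\ne0$. Put $u=\lceil|y|/(pk)\rceil$. Divide each entry of $y$ by $up$ with remainder, to write $y=upz+r$. Then $|z|\le k$ and $|r|\le nup$. By \eqref{eq:scaling}, \eqref{eq:remainder}, and \eqref{eq:p},
\begin{align*}
g(y)&\le u\,g(pz)+\frac{s|r|}2
\le\gst(upz)+\frac{\varepsilon upk}2+\frac{s|r|}2\\
&\le\gst(y)+\frac{\varepsilon upk}2+snup
\le\gst(y)+\varepsilon upk.
\end{align*}
Since $upk\le|y|+pk$, the constant $C=\varepsilon pk$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Only the second inequality needs proof, and we may assume that $c\ge1$. Choose $s$ with $A/\sqrt s\le\varepsilon/3$. Let $x$ be the tally of the diagram at scale $s$, and let $e\le\varepsilon c/3$ be as in Proposition \ref{prop:cut}. Inequality \eqref{eq:cobordism} and Lemma \ref{lem:uniform} give
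\[
g(K)\le g(x)+e\le\gst(x)+\frac{\varepsilon c}3+C(s,\varepsilon/3)+e\le\gst(K)+\varepsilon c+C(s,\varepsilon/3).
\]
Since $s$ depends only on $\varepsilon$, this proves the theorem.
\end{proof}

\section{Approximating the 4-genus}
\label{sec:algorithm}

In this section, we prove Theorem \ref{thm:algorithm}. The proof uses the following proposition, which we establish afterwards in Subsection \ref{subsec:technical}.

\begin{proposition}
\label{prop:search}
Let $g$ be $g_4$ or $\gtop$. There is a procedure that takes a diagram of a knot $K$ and runs forever, printing integers. Every printed integer is at least $g(K)$, and $g(K)$ is eventually printed.
\end{proposition}

We have no bound on how long this procedure takes to reach $g(K)$, and no way to tell that it has done so. The algorithm gets around both difficulties by running it on a scaled-down copy of the tally.

\subsection{The algorithm}
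\label{subsec:algorithm}
For a vector $y$, form a diagram of $K(y)$ by taking the connected sum of the codes in lexicographic order. Run the procedure of Proposition \ref{prop:search} on this diagram for $T$ steps. Let $U(y,T)$ be the smallest among the printed integers and the bound $\lfloor s|y|/2\rfloor$. Then $U(y,T)\ge g(y)$ always, and for each fixed $y$ equality holds for all large $T$.

\begin{definition}
\label{def:G}
Let $D$ be a diagram with $c\ge1$ crossings. For each pair of integers $1\le s,q\le c$, carry out the following steps.
\begin{enumerate}
\item Use Proposition \ref{prop:cut} to compute $e$ and the tally $x$ of $D$ at scale $s$.
\item Divide each entry of $x$ by $q$ with remainder, to write $x=qy+r$.
\item Compute
\[
G_{s,q}=e+q\,U(y,c)+\left\lfloor\frac{s|r|}2\right\rfloor.
\]
\end{enumerate}
Define $G(D)$ to be the least of the numbers $G_{s,q}$. If $D$ has no crossings, put $G(D)=0$.
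\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
We first check the running time. There are $c^2$ pairs $(s,q)$. The algorithm never lists $\mathcal D_s$; it stores only the nonzero entries of $x$, which it finds by sorting at most $c$ codes. The diagram of $K(y)$ has at most $c$ crossings, and the procedure runs on it for $c$ steps. So $G(D)$ is computed in polynomial time.

By \eqref{eq:cobordism}, \eqref{eq:scaling}, and \eqref{eq:remainder}, every pair $(s,q)$ satisfies
\[
g(K)\le e+g(x)\le e+q\,g(y)+\left\lfloor\frac{s|r|}2\right\rfloor\le G_{s,q}.
\]
Hence $g(K)\le G(D)$.

For the upper bound, fix $\varepsilon>0$. We choose three integers, each depending only on $\varepsilon$.
\begin{enumerate}
\item Choose $s$ with $A/\sqrt s\le\varepsilon$. Put $n=n(s)$, and let $C=C(s,\varepsilon)$ be as in Lemma \ref{lem:uniform}.
\item Choose $L\ge1$ with $C+sn\le\varepsilon L$.
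\item Choose $T$ so that $U(y,T)=g(y)$ for each of the finitely many vectors $y$ indexed by $\mathcal D_s$ with $|y|\le L$.
\end{enumerate}

Suppose that $c\ge\max\{s,L,T\}$, and put $q=\lceil c/L\rceil$. The pair $(s,q)$ is among those tried by the algorithm. For this pair,
\[
e\le\varepsilon c,\qquad q\le\frac{2c}L,\qquad q|y|\le|x|\le c,\qquad |r|\le nq.
\]
In particular $|y|\le L$, so $U(y,c)=g(y)$. Now apply Lemma \ref{lem:uniform} with \eqref{eq:scaling}, then \eqref{eq:remainder}, and then \eqref{eq:cobordism}:
\begin{align*}
G_{s,q}&\le e+\gst(qy)+\varepsilon q|y|+qC+\frac{s|r|}2\\
&\le e+\gst(x)+\varepsilon c+qC+s|r|\\
&\le\gst(K)+2e+\varepsilon c+q(C+sn)\\
&\le\gst(K)+5\varepsilon c.
\end{align*}
Since $\gst(K)\le g(K)$, we conclude that $G(D)-g(K)\le5\varepsilon c$ for every diagram with $c\ge\max\{s,L,T\}$ crossings.

Let $\delta(c)$ be the largest value of $G(D)-g(K)$ over all diagrams with $c$ crossings. As $\varepsilon$ was arbitrary, $\delta(c)/c$ tends to zero.
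\end{proof}

\begin{remark}
The proof shows that $G(D)$ is also within $o(c)$ of $\gst(K)$. The rate is not explicit because we have no bound for the integer $p$ in Lemma \ref{lem:uniform} or for the integer $T$ above. The algorithm does not need to know either of them.
\end{remark}

\subsection{Technical lemmas needed for Theorem \ref{thm:algorithm}}
\label{subsec:technical}

In this subsection, we prove Proposition \ref{prop:search}. The smooth case is standard.

\begin{lemma}
\label{lem:smooth}
Proposition \ref{prop:search} holds for $g_4$.
\end{lemma}

\begin{proof}
A finite sequence of Reidemeister moves, oriented saddle moves, births, and deaths from a diagram of $K$ to the empty diagram describes a smooth oriented surface in $B^4$ bounded by $K$. Every such surface arises in this way up to isotopy \cite{CS}. Enumerate these sequences, and print the genus whenever the surface is connected.
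\end{proof}

A locally flat surface has no evident finite description, so we replace it by a piecewise linear (PL) surface in a larger manifold. We use Theorem \ref{thm:null} to return to the 4-ball. For earlier uses of $\pi_1$-null surgery to construct slice disks see \cite{CFT}, and for finite descriptions of topological 4-manifolds see \cite{FZ}.

\begin{definition}
\label{def:certificate}
A \emph{certificate of genus $\gamma$} for a knot $K$ is a finite simplicial complex $X$ with subcomplexes $F$ and $P$ satisfying the following conditions.
\begin{enumerate}
\item $X$ is a connected oriented PL 4-manifold, and $F$ is a connected, orientable, properly embedded, PL locally flat surface of genus $\gamma$. The pair $(\partial X,\partial F)$ is PL homeomorphic to $(S^3,K)$.
\item $X$ is simply connected, and its intersection form is a sum of $m\ge0$ hyperbolic planes.
\item $P$ is connected and lies in the interior of $X\setminus F$. The map $\pi_1(P)\to\pi_1(X\setminus F)$ is trivial, and $H_2(X)$ is generated by maps of 2-spheres into $P$.
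\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:certificate}
A knot bounds a connected, orientable, locally flat surface of genus $\gamma$ in $B^4$ if and only if it has a certificate of genus $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $K$ bounds such a surface $F$. By Theorem \ref{thm:smoothing}, $F$ has a tubular neighborhood $F\times D^2$. Let $W$ be the closure of its complement. Additivity gives
\[
\operatorname{ks}(W)=\operatorname{ks}(B^4)-\operatorname{ks}(F\times D^2)=0,
\]
so $W'=W\mathbin{\#}m(S^2\times S^2)$ is smoothable for some $m$. Smooth structures on a 3-manifold are unique up to isotopy. After an adjustment in a collar of $\partial W'$, we can therefore glue $F\times D^2$ back in smoothly. The result is a smooth manifold $X$ that is homeomorphic to $B^4\mathbin{\#}m(S^2\times S^2)$ and contains $F$ as a smooth surface bounded by $K$. Triangulate the pair $(X,F)$. Then conditions (1) and (2) hold.

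The interior of $W'$ contains an open set $V$ homeomorphic to the punctured connected sum of the $m$ copies of $S^2\times S^2$. The set $V$ is simply connected and carries $H_2(X)$. Represent a basis of $H_2(X)$ by PL maps of spheres into $V$, and let $P\subset V$ be a compact connected polyhedron containing their images. After subdividing, $P$ is a subcomplex. Every loop in $P$ contracts in $V$, so condition (3) holds.

Conversely, let $(X,F,P)$ be a certificate. Let $\nu$ be a regular neighborhood of $F$ disjoint from $P$, and let $W$ be the closure of $X\setminus\nu$. Give $W$ a smooth structure compatible with its PL structure, and let $Q$ be a regular neighborhood of $P$ in the interior of $W$.

Since $P$ is connected, condition (3) lets us represent a hyperbolic basis of $H_2(X)$ by generically immersed spheres $a_1,b_1,\dots,a_m,b_m$ in $Q$. Add local kinks so that the double points of each sphere have signed count zero. Each class has square zero, so each sphere now has trivial normal bundle.

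Choose the base point and the paths joining it to the spheres inside $Q$. As $\pi_1(Q)\to\pi_1(W)$ is trivial, every loop in the union of the spheres is null-homotopic in $W$. For the same reason, the intersection and self-intersection numbers in $\Z[\pi_1W]$ equal the integer ones. So Theorem \ref{thm:null} gives an $s$-cobordism relative to the boundary from $W$ to some $W_0\mathbin{\#}m(S^2\times S^2)$.

Put $X_0=W_0\cup\nu$. Gluing $\nu\times[0,1]$ to the $s$-cobordism shows that $X_0\mathbin{\#}m(S^2\times S^2)$ is homotopy equivalent to $X$. Hence $X_0$ is simply connected with $b_2(X_0)=0$. Its boundary is $S^3$, so it is homeomorphic to $B^4$ by Freedman's theorem \cite{Fre}. Every homeomorphism of $S^3$ extends over $B^4$ by coning, so we may take the boundary to be the given pair $(S^3,K)$. The surface $F\subset\nu\subset X_0$ is locally flat and has genus $\gamma$.
\end{proof}

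\begin{lemma}
\label{lem:top}
Proposition \ref{prop:search} holds for $\gtop$.
\end{lemma}

\begin{proof}
Each condition in Definition \ref{def:certificate}, when true, has a finite witness that can be checked mechanically.

For condition (1), the witness consists of simplicial isomorphisms between subdivisions with rational vertices. These identify the link of each vertex with the appropriate standard sphere, ball, or unknotted pair, and they identify $(\partial X,\partial F)$ with $(S^3,K)$. Connectedness, orientability, and genus are computed directly.

For condition (2), the witness consists of null-homotopies for a finite generating set of $\pi_1(X)$ and a hyperbolic basis for the cup product form on $H^2(X,\partial X)$.

For condition (3), it consists of null-homotopies in $X\setminus F$ for a finite generating set of $\pi_1(P)$ and maps of finitely many spheres into $P$. By simplicial approximation, all of these maps and null-homotopies may be taken to be simplicial after subdivision.

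Enumerate all triples $(X,F,P)$ together with all candidate witnesses, and print the genus of $F$ whenever the check succeeds. By Lemma \ref{lem:certificate}, the printed integers are exactly the genera of the locally flat surfaces bounded by $K$.
\end{proof}

\section{Sharpness}
\label{sec:sharp}

The rest of the paper proves Theorem \ref{thm:sharp}. Let $\Gamma$ be a simple graph with vertices $1,\dots,m$, and let $\alpha$ be the largest size of an independent set of vertices. In Subsection \ref{subsec:knot} we build a knot $K_\Gamma$ with 4-genus at most $m-\alpha$. In Subsection \ref{subsec:lower} we show that this bound is nearly sharp for every multiple of $K_\Gamma$. Subsection \ref{subsec:analysis} then recovers $\alpha$ from an estimate for the 4-genus of a large multiple.

The technique of infecting by knots with large signatures in order to control the characters in Theorem \ref{thm:gilmer} is a standard one; see for example \cite{Mil}.

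\subsection{A knot for each graph}
\label{subsec:knot}
Let $R$ be the knot $9_{46}$. Its standard Seifert surface is a disk with two bands, whose cores are unknotted and untwisted. The Seifert matrix is $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$, so $\sigma(R)=0$ and $H_1(\Sigma(R))=(\Z/3)^2$. Fix an integer $C_0$ with $|\sigma(R,\chi)|\le C_0$ for all nine characters $\chi$.

Put $M=3(4+C_0)m^2$. Let $J$ be the connected sum of $M$ trefoils, with the handedness for which
\[
\sigma_J(\omega)=\sigma_J(\omega^2)=2M.
\]

\begin{definition}
\label{def:KGamma}
Let $F$ be the boundary connected sum of $m$ copies of the Seifert surface of $R$. Call the bands of the $v$th copy $A_v$ and $B_v$, and let $a_v\subset F$ be the closed core curve of $A_v$. The curves $a_v$ form an unlink, and the Seifert form vanishes on them.

Choose a cylinder $D^2\times[0,1]$ disjoint from $F$. Push a finger of each band $A_v$ up through the cylinder, so that $A_v$ meets it in two vertical strips $A_v^+$ and $A_v^-$. The curve $a_v$ runs through these strips in opposite directions.

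For each edge $uv$ of $\Gamma$ with $u<v$, choose six horizontal disks in the cylinder as in the following table. Each disk meets $F$ in a full cross-section of each listed strip and nowhere else. All the disks, over all edges, lie at different heights.
\[
\begin{array}{c|c|c}
\text{Strips met by the disk}&\text{Number of disks}&\text{Infecting knot}\\ \hline
A_u^+&2&J\\
A_v^+&2&J\\
A_u^+\text{ and }A_v^+&1&-J\\
A_u^+\text{ and }A_v^-&1&-J
\end{array}
\]
For each vertex $v$, also choose a small disk outside the cylinder that meets $F$ in a cross-section of $B_v$, with infecting knot $J$.

Define $K_\Gamma$ to be the result of infecting $\partial F$ along the boundaries of all these disks.
\end{definition}

The infection curves miss $F$. So $F$ becomes a genus $m$ Seifert surface for $K_\Gamma$ with the same Seifert form, and in particular $\sigma(K_\Gamma)=0$.

The finger moves can be drawn with $O(m^2)$ crossings. There are $O(m^2)$ disks, each meeting at most four strands of the knot. For each disk, bringing these strands together takes $O(m)$ crossings and tying them takes $O(M)$ crossings. Hence there is a constant $C_1$ such that a diagram of $K_\Gamma$ with at most $C_1m^4$ crossings can be constructed from $\Gamma$ in polynomial time.

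\begin{lemma}
\label{lem:upper}
The smooth 4-genus of $K_\Gamma$ is at most $m-\alpha$.
\end{lemma}

\begin{proof}
Let $I$ be an independent set of size $\alpha$, and consider the unlink formed by the curves $a_v$ with $v\in I$. No edge has both ends in $I$, so each disk of Definition \ref{def:KGamma} meets this unlink in at most one point. The effect of each infection on the unlink is therefore at most to tie a local knot in one component.

For $v\in I$, each edge at $v$ contributes two copies of $J$ and two copies of $-J$ to $a_v$. The direction in which $a_v$ crosses a disk does not matter, since $J$ is reversible. After the infections, the curves $a_v$ with $v\in I$ thus form a split union of slice knots, and they bound disjoint smooth disks in $B^4$.

These curves have surface framing zero and connected complement in the Seifert surface. Ambient surgery along the disks lowers the genus from $m$ to $m-\alpha$.
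\end{proof}

\subsection{A lower bound for multiples}
\label{subsec:lower}
The group $H_1(\Sigma(K_\Gamma))\cong(\Z/3)^{2m}$ has a basis given by lifting the meridians of the bands to one copy of the complement of the Seifert surface. Write a character as
\[
\chi=(x_1,z_1,\dots,x_m,z_m),
\]
where $x_v$ and $z_v$ are its values on the meridians of $A_v$ and $B_v$.

The class of a lifted infection curve is determined by its linking numbers with the bands, and these are not changed by the other infections. Up to sign, $\chi$ takes the values $x_u$, $x_v$, $x_u+x_v$, and $x_u-x_v$ on the curves in the four rows of the table. It takes the value $z_v$ on the curve around $B_v$.

For $a\in\Z/3$, let $h(a)$ be $0$ if $a=0$ and $1$ otherwise. Repeated use of Theorem \ref{thm:litherland} gives
\begin{equation}
\label{eq:CG}
|\sigma(K_\Gamma,\chi)-4Mf(\chi)|\le C_0m,
\end{equation}
where
\[
f(\chi)=\sum_vh(z_v)+\sum_{\text{edges }uv}\big(2h(x_u)+2h(x_v)-h(x_u+x_v)-h(x_u-x_v)\big).
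\]
The term for an edge is zero if $x_u=0$ or $x_v=0$. If both are nonzero, then exactly one of $x_u+x_v$ and $x_u-x_v$ vanishes, and the term equals three. Therefore
\begin{equation}
\label{eq:f}
f(\chi)=\sum_vh(z_v)+3\sum_{\text{edges }uv}h(x_u)h(x_v)\ge0.
\end{equation}

\begin{lemma}
\label{lem:average}
If $V$ is a subspace of characters with $\dim V>\alpha$, then the average of $f$ over $V$ is at least $2/3$.
\end{lemma}

\begin{proof}
A nonzero linear function on $V$ vanishes on exactly one third of $V$. So if some coordinate $z_v$ is not identically zero on $V$, the claim follows from Equation \eqref{eq:f}.

Otherwise, more than $\alpha$ of the coordinates $x_v$ are not identically zero on $V$. Two of them, say $x_u$ and $x_v$, belong to the ends of an edge. They are both nonzero on at least one third of $V$, so the average of $f$ is at least one.
\end{proof}

\begin{proposition}
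\label{prop:multiples}
For every positive integer $N$,
\[
\Big(m-\alpha-\frac14\Big)N\le\gtop(NK_\Gamma)\le g_4(NK_\Gamma)\le(m-\alpha)N.
\]
\end{proposition}

\begin{proof}
The upper bound follows from Lemma \ref{lem:upper}. Put $\gamma=\gtop(NK_\Gamma)$, so that $\gamma\le mN$.

Apply Theorem \ref{thm:gilmer} to $NK_\Gamma$, and let $V$ be the space of characters vanishing on $H'\oplus B$. The homology is a vector space of dimension $2mN$ over $\Z/3$, and $\dim H'\le2\gamma$. Hence
\begin{equation}
\label{eq:dimV}
\dim V=\frac12\dim H''\ge mN-\gamma.
\end{equation}

Write $\chi\in V$ as $(\chi_1,\dots,\chi_N)$, with one component for each copy of $K_\Gamma$. Theorem \ref{thm:gilmer}, additivity, and Inequality \eqref{eq:CG} give
\begin{equation}
\label{eq:total}
\sum_{j=1}^Nf(\chi_j)\le\frac{4\gamma+C_0mN}{4M}\le\frac{(4+C_0)mN}{4M}=\frac N{12m}.
\end{equation}
This holds for the trivial character as well, because $f(0)=0$.

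Let $V_j$ be the projection of $V$ to the $j$th component, and let $b$ be the number of indices $j$ with $\dim V_j>\alpha$. When $\chi$ is uniformly distributed on $V$, its component $\chi_j$ is uniformly distributed on $V_j$. Averaging Inequality \eqref{eq:total} over $V$, and using Lemma \ref{lem:average} and $f\ge0$, we get $2b/3\le N/(12m)$. So $b\le N/(8m)$, and
\[
\dim V\le\sum_{j=1}^N\dim V_j\le\alpha N+2mb\le\Big(\alpha+\frac14\Big)N.
\]
Comparing this with Inequality \eqref{eq:dimV} gives the lower bound.
\end{proof}

\subsection{Analysis}
\label{subsec:analysis}
It remains to choose the number of copies. Computing $\alpha$ from $\Gamma$ is NP-hard \cite{Kar}. If the exponential time hypothesis holds, it cannot be done in time $2^{o(m)}$ \cite{IPZ}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Given $\Gamma$ and $N$, construct a diagram of $NK_\Gamma$ whose number of crossings $c$ satisfies
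\[
N\le c\le C_1m^4N.
\]
Run the hypothetical algorithm on it and divide the answer by $N$. This takes time polynomial in $m$ and $N$. If $\eta(c)<N/4$, then Proposition \ref{prop:multiples} shows that the result lies strictly between $m-\alpha-\frac12$ and $m-\alpha+\frac14$. Rounding to the nearest integer then gives $m-\alpha$. In both cases below we may assume that $m$ is large.

For part (1), choose an integer $k\ge1/\varepsilon$ and take $N=\lceil5C_1m^4\rceil^k$. Then
\[
\eta(c)=\frac c{c^{\varepsilon}}\le\frac{C_1m^4N}{N^{\varepsilon}}\le\frac N5.
\]
Since $N$ is polynomial in $m$, we have computed $\alpha$ in polynomial time, and so $\mathrm P=\mathrm{NP}$.

For part (2), take $N=2^{\lceil m^{0.9}\rceil}$. Then $\log c\ge m^{0.9}$, and
\[
\eta(c)\le\frac{C_1m^4N}{m^{4.5}}<\frac N4
\]
for large $m$. We have computed $\alpha$ in time $2^{O(m^{0.9})}$, so the exponential time hypothesis fails.
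\end{proof}

\begin{remark}
We have not tried to optimize the exponent $5$. In view of Corollary \ref{cor:homs}, it would be interesting to know whether the error in Theorem \ref{thm:algorithm} can be taken to be $c/(\log c)^{\beta}$ for some $\beta>0$.
\end{remark}

\begin{thebibliography}{dMRST}

\bibitem[BKLMR]{BKLMR}
S.~Baader, A.~Kjuchukova, L.~Lewark, F.~Misev, and A.~Ray, \emph{Average four-genus of two-bridge knots}, arXiv:1902.05721.

\bibitem[CS]{CS}
J.~S. Carter and M.~Saito, \emph{Knotted surfaces and their diagrams}, Math. Surveys Monogr., vol.~55, Amer. Math. Soc., 1998.

\bibitem[CFT]{CFT}
T.~Cochran, S.~Friedl, and P.~Teichner, \emph{New constructions of slice links}, Comment. Math. Helv. \textbf{84} (2009), 617--638.

\bibitem[CLMR]{CLMR}
M.~Cohen, A.~M. Lowrance, N.~Madras, and S.~Raanes, \emph{Average signature and 4-genus of 2-bridge knots}, arXiv preprint, 2024.

\bibitem[DHJM]{DHJM}
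Y.~Dai, O.~Hayman, A.~Juh\'asz, and L.~Morellato, \emph{Computations of the slice genus and the unknotting number of links via machine learning}, arXiv:2610.10206.

\bibitem[dMRST]{dMRST}
A.~de Mesmay, Y.~Rieck, E.~Sedgwick, and M.~Tancer, \emph{The unbearable hardness of unknotting}, arXiv:1810.03502.

\bibitem[Fre]{Fre}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FQ]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Math. Ser., vol.~39, Princeton Univ. Press, 1990.

\bibitem[FZ]{FZ}
M.~H. Freedman and D.~Zuddas, \emph{Certifying a compact topological 4-manifold}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[FNOP]{FNOP}
S.~Friedl, M.~Nagel, P.~Orson, and M.~Powell, \emph{A survey of the foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

\bibitem[Gil]{Gil}
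P.~M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982), 191--197.

\bibitem[IPZ]{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. \textbf{63} (2001), 512--530.

\bibitem[Kar]{Kar}
R.~M. Karp, \emph{Reducibility among combinatorial problems}, Complexity of computer computations, Plenum, 1972, pp.~85--103.

\bibitem[Kru]{Kru}
V.~Krushkal, \emph{On disk embedding up to $s$-cobordism}, arXiv:math/0209273.

\bibitem[LM]{LM}
L.~Lewark and D.~McCoy, \emph{On calculating the slice genera of 11- and 12-crossing knots}, arXiv:1508.01098.

\bibitem[LT]{LT}
R.~J. Lipton and R.~E. Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. \textbf{9} (1980), 615--627.

\bibitem[Lit]{Lit}
R.~A. Litherland, \emph{Cobordism of satellite knots}, Four-manifold theory, Contemp. Math., vol.~35, Amer. Math. Soc., 1984, pp.~327--362.

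\bibitem[Liv]{Liv}
C.~Livingston, \emph{The stable 4-genus of knots}, Algebr. Geom. Topol. \textbf{10} (2010), 2191--2202.

\bibitem[Man]{Man}
C.~Manolescu, \emph{From knots to four-manifolds}, arXiv:2601.05425.

\bibitem[MOS]{MOS}
C.~Manolescu, P.~Ozsv\'ath, and S.~Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. (2) \textbf{169} (2009), 633--660.

\bibitem[Mil]{Mil}
A.~N. Miller, \emph{Amphichiral knots with large 4-genus}, arXiv:2011.09346.

\bibitem[NS]{NS}
I.~Newman and C.~Sohler, \emph{Every property of hyperfinite graphs is testable}, SIAM J. Comput. \textbf{42} (2013), 1095--1112.

\bibitem[OS]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Ras]{Ras}
J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\end{thebibliography}

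\end{document}
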